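\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\prt}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\slow}{_{\mathrm s}}
\newcommand{\fast}{_{\mathrm f}}

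\begin{document}
\title{The Optimal Lifespan for Three-Scale Singular Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the time of existence that can be guaranteed for symmetric hyperbolic systems with large terms of sizes $1/\del$ and $1/\eps$ and a symmetrizer depending on $\eps u$. For well-prepared data in dimension $d$ and all $0<\del\le\eps\le1$, it has the exact order $\min\{1,\del^{d/(d+2)}/\eps\}$. The lower bound needs no spectral hypothesis. The upper bound is attained, for all values of the parameters, by blowing-up solutions of a single system. The exact order is also found when any number $k<1+d/2$ of time derivatives are controlled initially, and for partially prepared or unprepared data. Convergence to the limit equation is proved throughout the range in which the lifespan is uniform, including its boundary.
\end{abstract}
\maketitle

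\section{Introduction}

When two dimensionless numbers of a fluid model, such as the Mach and Alfv\'en numbers, vanish at different rates, the motion takes place on three time scales. Cheng, Ju and Schochet \cite{CJS18} developed a general theory of such limits for the systems
\begin{equation}\label{eq:pde}
A_0(\eps u)u_t+\sum_{i=1}^dA_i(u)u_{x_i}+\tfrac1\del\cL u+\tfrac1\eps\cM u=F(t,x,u),\qquad u(0)=u_0,
\end{equation}
on $\RR^d$ or $\TT^d=(\RR/2\pi\mathbb Z)^d$. The matrices $A_i$ are symmetric, $A_0$ is positive definite, and $\cL,\cM$ are antisymmetric Fourier multipliers of order at most one. We write $\|\cdot\|_r$ for the $H^r$ norm and set
\[
s_0=\lfloor\tfrac d2\rfloor+1,\qquad m=s_0+1,\qquad \sigma=1+\tfrac d2,\qquad
\mu=\tfrac\del\eps,\qquad \cK=\tfrac1\del\cL+\tfrac1\eps\cM .
\]
Note that $s_0\le\sigma<m$.

If $\del\ge c\eps$, the method of Klainerman and Majda \cite{KM81} gives a time of existence independent of the parameters for all data bounded in $H^m$. We therefore take $0<\del\le\eps\le1$. The main theorem of \cite{CJS18} gives such a uniform time when the data are also well prepared, meaning that $u_t(0)$ is bounded in $H^{s_0}$, and
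\begin{equation}\label{eq:old}
\del\ge c\,\eps^{1+1/s_0}.
\end{equation}
An example there shows that \eqref{eq:old} is needed for a uniform $H^m$ bound. The solutions in that example are global, however, so it does not tell how long solutions exist when \eqref{eq:old} fails.

Several related results are known. No relation between the parameters is needed if all $m$ time derivatives are initially bounded; see Browning and Kreiss \cite{BK82} and \cite[Remark 3.7]{CJS18}. Convergence rates for magnetohydrodynamics were found in \cite{CJS21}. Schochet and Xu relaxed the preparation of the data in \cite{SX20}, and removed it for a special class of systems in \cite{SX22}. The closest work to ours is that of Duch\^ene, Duran and Msheik \cite{DDM26}. They let high Sobolev norms grow while the Lipschitz norm stays bounded, using weights that depend on the numbers of time and space derivatives. We use that idea as well. Their theorems give sufficient conditions for a uniform time of existence. They assume a spectral gap for the large operator, and work with a Sobolev index strictly greater than $\sigma$.

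We find the optimal time of existence for \eqref{eq:pde} for all values of the parameters. Let $k$ be an integer with $1\le k<\sigma$, let $1\le\Omega\le1/\del$, and suppose that the initial time derivatives, computed from the equation, satisfy
\begin{equation}\label{eq:prep}
\|\prt_t^ju(0)\|_{m-j}\le M_0\,\Omega^j\qquad(0\le j\le k).
\end{equation}
The hypothesis of \cite{CJS18} is the case $k=\Omega=1$. Arbitrary data bounded in $H^m$ satisfy \eqref{eq:prep} with $k=1$ and $\Omega=1/\del$. Define
\begin{equation}\label{eq:Tstar}
a=(\del\Omega)^k,\qquad T_*=\min\Big\{1,\ \frac\del\eps\,a^{-2/(d+2)}\Big\}.
\end{equation}
Our main result has two halves. Under the assumptions of \cite{CJS18} on the system, the solution exists and is uniformly Lipschitz in $x$ up to time $cT_*$ (Theorem~\ref{thm:exist}). Conversely, in each dimension there is one system which, for every admissible $\del,\eps,\Omega,k$, has a solution that satisfies \eqref{eq:prep} and blows up by time $CT_*$ (Theorem~\ref{thm:blow} and Remark~\ref{rem:sharp}).

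For well-prepared data the optimal lifespan is thus of order
\[
\min\big\{1,\ \del^{d/(d+2)}/\eps\big\}.
\]
In particular, it is uniform for all systems in the class if and only if
\begin{equation}\label{eq:new}
\del\ge c\,\eps^{1+2/d}.
\end{equation}
In dimensions $1,2,3$ the exponents $2,\frac32,\frac32$ of \eqref{eq:old} become $3,2,\frac53$. When $k$ time derivatives are bounded, the exponent is $(d+2)/(d+2-2k)$. The only value of $k$ between our range and that of \cite{BK82} is $k=\sigma$ for even $d$. There our bounds differ by a logarithm (Remark~\ref{rem:end}).

The example is constructed in \S2 and the lower bound is proved in \S3. In \S4 we extend the convergence theorem of \cite{CJS18} to the whole range in which $T_*$ is bounded below, which includes the case of equality in \eqref{eq:new}.

\section{Example}

\begin{theorem}\label{thm:blow}
For every $d\ge1$ there are a smooth, symmetric, everywhere positive definite matrix function $A_0$, an antisymmetric first-order differential operator $\cL$ with constant coefficients, and constants $C$, $C_{j,r}$ with the following property. For all $\del,\eps,a\in(0,1]$ there is $u_0\in C_c^\infty((-2,2)^d)$ such that the solution of
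\begin{equation}\label{eq:ex}
A_0(\eps u)u_t+\tfrac1\del\cL u=0,\qquad u(0)=u_0,
\end{equation}
on $\RR^d$ or $\TT^d$ satisfies
\begin{equation}\label{eq:exdata}
\|u_0\|_r\le C_{0,r},\qquad \|\prt_t^ju(0)\|_r\le C_{j,r}\,a\,\del^{-j}\qquad(j\ge1,\ r\ge0),
\end{equation}
and becomes unbounded no later than $t=C\mu a^{-1/\sigma}$.
\end{theorem}

The system has two parts. A linear part concentrates a fixed fraction of the energy of a smooth wave into a cube of side $h$ and keeps it there. The concentrated wave drives an ordinary differential equation that blows up and does not act back on the linear part. We use complex unknowns and identify $\CC$ with $\RR^2$, so that Hermitian operators are symmetric and skew-Hermitian ones are antisymmetric.

\subsection{A concentrated mode}
Let $Q_r=(-r,r)^d$. Fix $g\in C_c^\infty(\RR)$ that is positive on $(-1,1)$ and zero elsewhere, and a real $\chi\in C_c^\infty(Q_2)$ equal to one on $Q_1$. Let $0<h\le1$. For a vector function $\phi$ with components $y_0,\dots,y_d$ and $\psi_{jl}$, $0\le j<l\le d$, let $\cC\phi$ be the vector with components
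\begin{equation}\label{eq:constraints}
\begin{gathered}
\prt_ly_j-\psi_{jl},\qquad \chi\,\big(g(x_l)\psi_{jl}-g'(x_l)y_j\big)\qquad(0\le j<l\le d),\\
\chi\,\big((x_l+ih)y_l-h^{1/2}y_{l-1}\big)\qquad(1\le l\le d).
\end{gathered}
\end{equation}
Write $\cC=\cC_0+\cC_1$, where $\cC_0$ retains the first group of rows and $\cC_1$ the other two. Then $\cC_0$ has constant coefficients independent of $h$, and $\cC_1$ is multiplication by a matrix whose derivatives are all bounded uniformly in $h$. Both operators annihilate the function $\Phi$ with components
\[
Y_j=\prod_{l=1}^dg(x_l)\prod_{l=1}^j\frac{h^{1/2}}{x_l+ih},\qquad \Psi_{jl}=\prt_lY_j\quad(j<l).
\]
Since $\int_\RR h(x^2+h^2)^{-1}dx=\pi$, we have, uniformly in $h$ and in $\frac12\le r<1$,
\begin{equation}\label{eq:Phi}
c\le\|Y_0\|_{L^2(Q_{1/2})}\le\|\Phi\|_0\le C,\qquad \|\Phi\|_{L^2(Q_r^c)}\le C(1-r)^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Yd}
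ch^{-d/2}\le|Y_d|\le Ch^{-d/2}\qquad\text{on }Q_{h/2}.
\end{equation}

\begin{lemma}\label{lem:gap}
For each $\gamma>0$ there is $C_\gamma$, independent of $h$, such that every $\phi\in H^1$ orthogonal to $\Phi$ in complex $L^2$ satisfies
\[
\|\phi\|_{L^2(Q_{1/2})}\le\gamma\|\phi\|_0+C_\gamma h^{-1}\|\cC\phi\|_0 .
\]
\end{lemma}

\begin{proof}
Fix $r\in[\frac12,1)$ and let $\|\cdot\|$ be the norm of $L^2(Q_r)$. On that cube $g(x_l)$ is bounded below. With $q_l=g'(x_l)/g(x_l)$, the first two groups in \eqref{eq:constraints} give
\begin{equation}\label{eq:grad}
\|\psi_{jl}-q_ly_j\|+\|\prt_ly_j-q_ly_j\|\le C_r\|\cC\phi\|_0\qquad(j<l).
\end{equation}
In particular $\|\nabla(y_0/Y_0)\|\le C_r\|\cC\phi\|_0$. By Poincar\'e's inequality there is $\beta\in\CC$ such that the first component of $\tilde\phi=\phi-\beta\Phi$ obeys $\|\tilde y_0\|\le C_r\|\cC\phi\|_0$. Since $\cC\tilde\phi=\cC\phi$, estimate \eqref{eq:grad} holds for $\tilde\phi$ too. The last group in \eqref{eq:constraints} and the Sobolev inequality in the single variable $x_l$ now yield
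\begin{align*}
\|\tilde y_l\|&\le h^{-1}\|\cC\phi\|_0+\Big\|\frac{h^{1/2}\tilde y_{l-1}}{x_l+ih}\Big\|
\le h^{-1}\|\cC\phi\|_0+C\big(\|\tilde y_{l-1}\|+\|\prt_l\tilde y_{l-1}\|\big)\\
&\le C_r\big(h^{-1}\|\cC\phi\|_0+\|\tilde y_{l-1}\|\big).
\end{align*}
By induction and \eqref{eq:grad}, $\|\tilde\phi\|\le C_rh^{-1}\|\cC\phi\|_0$. Splitting the integral $\ip\phi\Phi=0$ into its parts over $Q_r$ and $Q_r^c$, and using \eqref{eq:Phi}, we get
\[
|\beta|\le C(1-r)^{1/2}\|\phi\|_0+C\|\tilde\phi\|
\]
with $C$ independent of $r$. Take $r$ close to one.
\end{proof}

\subsection{An explosive interaction}
For $z=(z_0,z_1,z_2)\in\CC^3$ put
\[
Jz=(iz_0,2iz_1,4iz_2),\qquad q(z)=(0,\ z_0^2+\bar z_1z_2,\ z_1^2),\qquad \Pi z=(0,z_1,z_2).
\]
The terms $\bar z_1z_2$ and $z_1^2$ form a degenerate case of the classical explosive three-wave interaction \cite{CRS69}. We first show that a symmetrizer can produce them.

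\begin{lemma}\label{lem:sym}
There are a constant $C_1$ and a real symmetric $6\times6$ matrix $B_*(z)$, polynomial in $z$ and $\bar z$, such that $B_*(z)\ge-\frac14I$ and
\begin{equation}\label{eq:Bstar}
B_*(z)Jz=-q(z)+C_1|Jz|^2\,\Pi Jz .
\end{equation}
\end{lemma}

\begin{proof}
Regard $p=Jz$ as a vector in $\RR^6$ and write $-q_j=\sum_{l,n}c_{jln}p_lp_n$ with $c_{jln}=c_{jnl}$. The matrix $\Sigma_{jl}=\sum_n(c_{jln}+c_{ljn}-c_{njl})p_n$ is symmetric, and $\Sigma p=-q$. Set
\[
B_*=\Sigma+C_1\big(|p|^2I-pp^T+|p|^2\Pi\big).
\]
Then \eqref{eq:Bstar} holds. Let $v$ be a unit vector and $v^\perp$ its component orthogonal to $p$. Because $\Sigma p$ lies in the range of $\Pi$,
\[
|v\cdot\Sigma v|\le C_0|p|\big(|\Pi v|+|v^\perp|\big)\le\tfrac14+2C_0^2|p|^2\big(|\Pi v|^2+|v^\perp|^2\big)
\]
for a constant $C_0$. Take $C_1=2C_0^2$.
\end{proof}

\begin{lemma}\label{lem:ode}
There are $s_*,\gamma_*>0$ with the following property. If $0\le\nu\le\gamma_*$, and $\zeta_0$ is continuous with $|\zeta_0(s)-s|\le\gamma_*$ on $[0,s_*]$, then the solution of
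\begin{equation}\label{eq:ode}
\zeta_1'=\zeta_0^2+\bar\zeta_1\zeta_2-2i\Theta\zeta_1,\qquad
\zeta_2'=\zeta_1^2-4i\Theta\zeta_2,\qquad \Theta=C_1\nu|J\zeta|^2,
\end{equation}
with $\zeta_1(0)=\zeta_2(0)=0$ blows up before $s=s_*$.
\end{lemma}

\begin{proof}
Let $R=\operatorname{Re}(\bar\zeta_1^2\zeta_2)$. The terms containing $\Theta$ cancel in $R'$, and
\begin{equation}\label{eq:R}
\begin{aligned}
R'&=2|\zeta_1\zeta_2|^2+|\zeta_1|^4+2\operatorname{Re}(\bar\zeta_0^2\bar\zeta_1\zeta_2)\\
&\ge|\zeta_1\zeta_2|^2+|\zeta_1|^4-|\zeta_0|^4\ge|R|^{4/3}-|\zeta_0|^4.
\end{aligned}
\end{equation}
Suppose first that $\nu=0$ and $\zeta_0=s$. Then $\zeta_1,\zeta_2$ are positive and increasing for $s>0$, and the first line of \eqref{eq:R} gives $R'\ge R^{4/3}$. So the solution blows up at a finite time $s_1$, and $R\to\infty$ there. Put $s_*=s_1+1$ and choose $s_2<s_1$ with
\[
R(s_2)>6^3,\qquad R(s_2)^{4/3}>2(s_*+1)^4 .
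\]
By continuous dependence, these inequalities persist in the general case if $\gamma_*\le1$ is small enough. Then \eqref{eq:R} gives $R'\ge\frac12R^{4/3}$ from $s_2$ on. Blow-up follows within an additional time $6R(s_2)^{-1/3}<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blow}}
\emph{The system.} Let $V=(\phi,\lambda,z_0)\in\CC^N$, where $\lambda$ has as many components as $\cC\phi$. The full unknown is $u=(w,V,z_1,z_2)$, where $w$ belongs to the real vector space of Hermitian $N\times N$ matrices. Choose a smooth map $\Gamma$ of that space into itself with $\|\Gamma(w)\|\le\frac12$ everywhere and $\Gamma(w)=w$ for $\|w\|\le\frac14$, in the operator norm. Define
\begin{gather*}
\mathcal DV=(-\cC_0^*\lambda,\ \cC_0\phi,\ 0),\qquad \cL u=\big(0,\ (i+\mathcal D)V,\ 2iz_1,\ 4iz_2\big),\\
A_0(u)^{-1}=\operatorname{diag}\big(I,\ (I+\Gamma(w))^{-1},\ 1,\ 1\big)+B_*(z),
\end{gather*}
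where $B_*(z)$ acts on the components $z=(z_0,z_1,z_2)$ and is extended by zero. The right side of the last formula is at least $(\frac23-\frac14)I$, so $A_0$ is smooth and positive definite. Neither $A_0$ nor $\cL$ depends on any parameter.

Let $\tau=t/\del$. The $z$ components of $\cL u$ are $Jz$, and the first component of \eqref{eq:Bstar} vanishes. Hence, when $\|w(0)\|\le\frac14$, system \eqref{eq:ex} is exactly
\begin{gather}
w_\tau=0,\qquad (I+\eps w)V_\tau+(i+\mathcal D)V=0,\label{eq:lin}\\
\Pi v_\tau=-\Pi Jv+q(v)-C_1|Jv|^2\Pi Jv,\qquad v=\eps z.\label{eq:nl}
\end{gather}
The linear symmetric hyperbolic system \eqref{eq:lin} has global smooth solutions. Equation \eqref{eq:nl} is an ordinary differential equation for $(z_1,z_2)$ at each point $x$. Thus a solution with smooth compactly supported data stays smooth as long as it stays bounded.

\emph{The data.} Let $h\in(0,1]$ and $K\ge1$, both to be chosen, and put
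\[
\eta=h/K^2,\qquad S=K/(\eps h).
\]
Let $e$ be the unit vector in the direction of the component $y_d$. Define a skew-Hermitian matrix $\mathcal E(x)$ by
\[
\mathcal EV=\big(-\cC_1^*\lambda-\eta\chi z_0e,\ \ \cC_1\phi,\ \ \eta\chi y_d\big).
\]
Fix $\theta\in(0,1]$ such that $\theta\|\mathcal E(x)\|\le\frac14$ for all $x,h,K$. Initially take $w=i\theta\mathcal E$, $y_0=aY_0$, and all other components zero. In every $H^r$ we then have $u_0=O(1)$ and $\cL u_0=O(a)$. Each term in a $\tau$ derivative of $u_\tau=-A_0(\eps u)^{-1}\cL u$ contains a factor $\cL\prt_\tau^lu$, so \eqref{eq:exdata} follows by induction.

\emph{Concentration.} Write $V=ae^{-i\tau}\tilde V$. In this step $\phi,\lambda,y_d,\tilde z_0$ denote components of $\tilde V$, and the constants do not depend on $a,h,\eps,K$. Equation \eqref{eq:lin} becomes
\begin{equation}\label{eq:rot}
(I+i\eps\theta\mathcal E)\tilde V_\tau+(\mathcal D+\eps\theta\mathcal E)\tilde V=0 .
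\end{equation}
Conservation of energy for $\tilde V$ and $\tilde V_\tau$ gives $\|\tilde V\|_0+\|\tilde V_\tau\|_0\le C$ for all $\tau$.

Let $\phi^I(\tau)=\int_0^\tau\phi$. Integrate the $\lambda$ rows of \eqref{eq:rot} in $\tau$, and recall that $\cC_0$ and $\cC_1$ occupy different rows. Also pair the $\phi$ rows with $\Phi$, using $\cC_0\Phi=\cC_1\Phi=0$. The results are
\[
\|\cC\phi^I\|_0\le C/\eps,\qquad |\ip{\phi_\tau}\Phi|\le C\eps\eta .
\]
Integration of the last row gives
\begin{equation}\label{eq:z0}
\tilde z_0=-\eps\theta\eta\,(y_d^I+iy_d)\qquad\text{on }Q_1 .
\end{equation}
Decompose $\phi^I=\beta(\tau)\Phi+\phi^\perp$ with $\phi^\perp$ orthogonal to $\Phi$, and let $\beta_h=\|Y_0\|_0^2/\|\Phi\|_0^2\in[c,1]$. For $0\le\tau\le S$, the estimates above and Lemma~\ref{lem:gap} show that
\[
|\beta(\tau)-\beta_h\tau|\le C\eps\eta S^2=CS/K,\qquad
\|\phi^\perp\|_{L^2(Q_{1/2})}\le C(\gamma+C_\gamma/K)S
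\]
for every $\gamma>0$. In addition $\|y_d\|_0\le C\le CS/K$. Therefore $f=y_d^I+iy_d-\beta_h\tau Y_d$ satisfies
\[
\sup_{0\le\tau\le S}\|f(\tau)\|_{L^2(Q_{1/2})}=o(1)S .
\]
Here and in the rest of the proof, $o(1)$ tends to zero as $K\to\infty$, uniformly in $a,h,\eps$. Since $f(0)=0$ and $\|f_\tau\|_0\le C$,
\[
\int_{Q_{1/2}}\sup_{0\le\tau\le S}|f|^2\,dx\le2\int_0^S\|f\|_{L^2(Q_{1/2})}\|f_\tau\|_0\,d\tau=o(1)S^2 .
\]
The cube $Q_{h/2}$ has volume $h^d$, so it contains a point $x_*$ with $\sup_{\tau\le S}|f(\tau,x_*)|=o(1)Sh^{-d/2}$. By \eqref{eq:Yd} and \eqref{eq:z0},
\begin{equation}\label{eq:v0}
\eps z_0(\tau,x_*)=\nu^2\omega e^{-i\tau}\big(\tau+o(1)S\big)\qquad(0\le\tau\le S),
\end{equation}
where $\nu>0$ and $|\omega|=1$ are defined by $\nu^2\omega=-a\eps^2\theta\eta\beta_hY_d(x_*)$.

\emph{Blow-up.} We have
\[
(\nu S)^2=a\theta\beta_h|Y_d(x_*)|/h\in[c_1ah^{-\sigma},\,c_2ah^{-\sigma}],
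\]
with positive constants $c_1,c_2$ that do not depend on $K$. Set $\Lambda=\max\{1,s_*^2/c_1\}$ and $h=(a/\Lambda)^{1/\sigma}$. Then $s_*\le\nu S\le(c_2\Lambda)^{1/2}$, and so $\nu\le C/K$. The substitution
\[
\eps z_l(\tau,x_*)=\nu\,(\omega e^{-i\tau})^{2^l}\zeta_l(\nu\tau)\qquad(l=0,1,2)
\]
turns \eqref{eq:nl} into \eqref{eq:ode}, and \eqref{eq:v0} says that $\zeta_0(s)=s+o(1)$ on $[0,s_*]$. Fix $K$, independently of $\del,\eps,a$, so large that Lemma~\ref{lem:ode} applies. The solution then becomes unbounded by the time $t=\del S=K\Lambda^{1/\sigma}\mu a^{-1/\sigma}$. \qed

\begin{remark}\label{rem:sharp}
\begin{enumerate}
\item If $a=(\del\Omega)^k$, then $a\del^{-j}\le\Omega^j$ for $j\le k$, so \eqref{eq:exdata} implies \eqref{eq:prep}. Append to \eqref{eq:ex} an uncoupled Burgers equation with fixed nonzero data in $C_c^\infty$. The lifespan of the resulting system is at most $CT_*$ for all values of the parameters.
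\item Take $\eps=1$ and $a=\del^k$ with $k<\sigma$. Then $k$ time derivatives are initially bounded in every $H^r$, yet the lifespan tends to zero. In odd dimensions the number $s_0+1$ of time derivatives in the theorem of \cite{BK82} therefore cannot be reduced.
\item If $A_0$ is modified outside a large ball so as to be uniformly positive, then $\eps u$ still reaches the boundary of that ball within the stated time. So the loss of uniform bounds, even in $L^\infty$, is not due to the behavior of $A_0$ at infinity.
\end{enumerate}
\end{remark}

\section{Existence Result}

\subsection{Scaling}
The following heuristic motivates our norms. A wave of amplitude $a$ and time frequency $1/\del$ acquires spatial frequencies of size $t/\mu$ by time $t$. If it also concentrates as much as those frequencies allow, then $t\eps|u_t|$ reaches $a(t/\mu)^\sigma$, which is at most one for $t\le T_*$. The slow part of the solution is larger but has no reason to oscillate. We therefore measure the solution in a sum of two spaces.

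With $a$ and $T_*$ from \eqref{eq:Tstar}, define
\[
h=\frac\mu{T_*}=\max\{\mu,a^{1/\sigma}\},\qquad \kappa=\frac{\del\Omega}h,\qquad
\rho_n=a\,h^{-\max\{n,k\}}\quad(n\in\RR).
\]
Then $h\le1$, $\rho_n$ is nondecreasing in $n$, and
\begin{equation}\label{eq:rho}
\rho_n=\kappa^k\ \text{ for }n\le k,\qquad \rho_\sigma\le1,\qquad \del/h\le\kappa\le1 .
\end{equation}
For integers $1\le n\le m$ and $j\ge0$ put
\begin{gather*}
[f]_n=\max_{r=0,\dots,m-n}\rho_{n+r}^{-1}\|f\|_r,\\
|f|_{j,n}=\inf\big\{\kappa^{-j}\|f\slow\|_{m-n}+[f\fast]_n:\ f=f\slow+f\fast\big\}.
\end{gather*}
The norm $|\cdot|_{j,n}$ will be applied to derivatives of $u$ of total order $n$ that contain $j$ rescaled time derivatives. By interpolation, $\|f\|_r\le\rho_{n+r}[f]_n$ for all real $r\in[0,m-n]$.

All constants in this section are independent of $\del,\eps,\Omega$. Let $\jp\xi=(1+|\xi|^2)^{1/2}$ and
\[
W_{j,n}(\xi)=\min\Big\{\kappa^{-j}\jp\xi^{m-n},\ \max_{r=0,\dots,m-n}\rho_{n+r}^{-1}\jp\xi^r\Big\}.
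\]
Splitting $\hat f$ according to which entry attains the minimum shows that $|f|_{j,n}$ is equivalent to $\|W_{j,n}(D)f\|_0$. On the torus, integrals in $\xi$ are to be read as sums. The definitions and \eqref{eq:rho} give directly
\begin{gather}
|f|_{j',n'}\le|f|_{j,n}\quad(j'\le j,\ n'\ge n),\qquad |\kappa f|_{j+1,n}\le|f|_{j,n},\label{eq:mono}\\
|\jp D^{-1}f|_{j,n}\le|f|_{j+1,n+1}\quad(n<k).\label{eq:shift}
\end{gather}
The last inequality uses $\rho_{n+1}=\rho_n$.

We shall use the standard Sobolev product inequalities
\begin{align}
\|fg\|_r&\le C\|f\|_{s_0-i}\|g\|_{r+i}&&(i,r\ge0\text{ integers},\ i+r\le s_0),\label{eq:sob1}\\
\|fg\|_0&\le C\|f\|_r\|g\|_{d/2-r}&&(0<r<d/2).\label{eq:sob2}
\end{align}
Suppose that the derivatives of $\Psi(x,u)$ through an integer order $r\le s_0$ are continuous, and bounded for bounded $u$. The chain rule and repeated use of \eqref{eq:sob1} then give
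\begin{equation}\label{eq:mult}
\|\Psi(x,u)f\|_r\le C(\|u\|_{s_0})\|f\|_r .
\end{equation}
Consequently, multiplication by $\Psi(x,u)$ is bounded in the norm $|\cdot|_{j,n}$ whenever $\Psi$ has $m-n$ such derivatives.

\begin{lemma}\label{lem:calc}
The following estimates hold, the second one for $n+n'-1\le m$:
\begin{align}
\|\hat f\|_{L^1}+\|f\|_{d/2}&\le C|f|_{0,1},\label{eq:emb}\\
|fg|_{j+j',\,n+n'-1}&\le C|f|_{j,n}|g|_{j',n'},\label{eq:prod}\\
\|[W_{j,n}(D),b]f\|_0&\le C|\nabla b|_{0,1}\,|\jp D^{-1}f|_{j,n}\qquad(b\in H^m).\label{eq:comm}
\end{align}
\end{lemma}

\begin{proof}
For $f\slow$, estimate \eqref{eq:emb} holds because $s_0>d/2$. For $f\fast$ we have $\|f\fast\|_{d/2}\le\rho_\sigma[f\fast]_1$. Since $k-1<d/2<s_0$, the Cauchy--Schwarz inequality on the sets $|\xi|\le1/h$ and $|\xi|>1/h$ also gives
\begin{equation}\label{eq:split}
\|\widehat{f\fast}\|_{L^1}\le Ch^{k-\sigma}\|f\fast\|_{k-1}+Ch^{m-\sigma}\|f\fast\|_{s_0}\le C\rho_\sigma[f\fast]_1 .
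\end{equation}
As $\rho_\sigma\le1$, this proves \eqref{eq:emb}.

To prove \eqref{eq:prod}, let $n''=n+n'-1$. From \eqref{eq:sob1} with $i=n-1$,
\[
\|f\slow g\slow\|_{m-n''}\le C\|f\slow\|_{m-n}\|g\slow\|_{m-n'},\qquad
[f\slow g\fast]_{n''}\le C\|f\slow\|_{m-n}[g\fast]_{n'} .
\]
The product $f\fast g\slow$ is treated symmetrically. Since $\kappa\le1$, it remains to show that $[fg]_{n''}\le C[f]_n[g]_{n'}$. By the Leibniz rule and $[\nabla f]_{n+1}\le[f]_n$, it is enough to prove
\[
\|fg\|_0\le C\rho_{n+n'-1}[f]_n[g]_{n'}\qquad(1\le n\le n',\ n+n'-1\le m).
\]
For $n=1$ this follows from \eqref{eq:split}. For $2\le n<\sigma$, inequality \eqref{eq:sob2} gives
\[
\|fg\|_0\le C\|f\|_{\sigma-n}\|g\|_{n-1}\le C\rho_\sigma\rho_{n+n'-1}[f]_n[g]_{n'} .
\]
Because $2n-1\le m$, the only other possibility is $d=n=n'=2$. In that case use \eqref{eq:sob2} with $r=\frac12$ and note that $\rho_{5/2}^2=\rho_2\rho_3\le\rho_3$.

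Finally, $W=W_{j,n}$ is a nondecreasing function of $\jp\xi$, and $W/\jp\xi^m$ is nonincreasing. Considering separately $|\xi-\eta|\le\jp\eta/2$ and its complement, we obtain
\[
|W(\xi)-W(\eta)|\le C\big(W(\xi)+W(\eta)\big)\frac{|\xi-\eta|}{\jp\eta}.
\]
Let $b^\sharp$ and $f^\sharp$ have Fourier transforms $|\xi||\hat b|$ and $|\hat f|/\jp\xi$. The convolution formula for the commutator and Young's inequality give
\[
\|[W(D),b]f\|_0\le C\|W(D)(b^\sharp f^\sharp)\|_0+C\|\widehat{b^\sharp}\|_{L^1}\|W(D)f^\sharp\|_0 .
\]
Up to equivalence, our norms depend only on the modulus of the Fourier transform. Hence \eqref{eq:emb} and \eqref{eq:prod} imply \eqref{eq:comm}.
\end{proof}

\subsection{Assumptions and initial data}
Our conditions on the system are those of \cite[Assumption 3.3]{CJS18}.

\begin{assumption}\label{ass}
\begin{enumerate}
\item $A_0,\dots,A_d$ are symmetric and of class $C^m$.
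\item For some $b_0,c_0>0$, $A_0(v)\ge c_0I$ whenever $|v|\le b_0$.
\item $F=G(t,x)+H(t,x,u)u$. For $0\le j\le m$, $\|\prt_t^jG\|_{m-j}$ is bounded in $t$. The derivatives of $H$ through order $m$ are continuous, and bounded for bounded $u$.
\item $\cL$ and $\cM$ are real Fourier multipliers with skew-Hermitian symbols of size $O(\jp\xi)$.
\end{enumerate}
\end{assumption}

The system of \S2 satisfies these conditions with $b_0$ as large as we please.

\begin{lemma}\label{lem:init}
Let Assumption~\ref{ass} hold, and let $0<\del\le\eps\le1$, $1\le k<\sigma$ and $1\le\Omega\le1/\del$. Suppose that the data satisfy \eqref{eq:prep} and $\eps\|u_0\|_{L^\infty}\le b_0/2$. Then
\begin{equation}\label{eq:init}
\|(\del\prt_t)^ju(0)\|_{m-j}\le C(\del\Omega)^{\min\{j,k\}}\qquad(0\le j\le m).
\end{equation}
\end{lemma}

\begin{proof}
Write $u_j=(\del\prt_t)^ju(0)$. For $j\le k$ the claim is \eqref{eq:prep}. Assume it through order $j$, where $k\le j\le s_0$. At time zero,
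\[
A_0u_{j+1}=-(\cL+\mu\cM)u_j-[(\del\prt_t)^j,A_0]\,\del u_t-\del\,(\del\prt_t)^j\Big(\sum_{i=1}^dA_iu_{x_i}-F\Big).
\]
The first term on the right and the contribution of $G$ are $O(a)$ in $H^{s_0-j}$.

Expand the other terms by the chain rule. Their coefficients are of class $C^{m-j}$. In the commutator the remaining factors are at least two functions $u_l\in H^{s_0-(l-1)}$, with $1\le l\le j$ and $\sum l=j+1$. In the last term they are functions $u_l$ or $\nabla u_l$ in $H^{s_0-l}$, with $l_0+\sum l=j$. Here $l_0$ is the number of derivatives falling on the explicit variable $t$, which contribute a factor $\del^{l_0}\le(\del\Omega)^{l_0}$. By \eqref{eq:sob1} and \eqref{eq:mult}, each product can be estimated in $H^{s_0-j}$ by the product of the norms of its factors. Since $l\mapsto\min\{l,k\}$ is subadditive and $j\ge k$, each is $O((\del\Omega)^k)$. Multiplying by $A_0(\eps u_0)^{-1}$ completes the induction.
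\end{proof}

\subsection{Theorem and proof}

\begin{theorem}\label{thm:exist}
Under the hypotheses of Lemma~\ref{lem:init} there are $c,C>0$, depending only on $d$, $M_0$ and the bounds in Assumption~\ref{ass}, such that \eqref{eq:pde} has a unique solution $u\in C([0,cT_*];H^m)$. On that interval
\begin{gather}
\|u\|_{W^{1,\infty}}+\|u\|_\sigma\le C,\qquad \|\prt_t^ju\|_{k-j}\le C\Omega^j\quad(1\le j\le k),\label{eq:bounds}\\
\|u\|_m\le C(1+ah^{-m}).\label{eq:top}
\end{gather}
\end{theorem}

\begin{proof}
For fixed parameters, the classical theory (\cite[Theorems 2.1 and 2.2]{Maj84}; see also \cite[Remark 3.1]{CJS18}) provides a unique local solution, with $\prt_t^ju$ continuous in $H^{m-j}$. It can be continued as long as $\|u\|_m$ stays bounded and $\eps|u|\le b_0$. So only an a priori estimate is required. We work on an interval on which $\eps|u|\le b_0$.

Let $\prt_0=\eps T_*\prt_t=(\del/h)\prt_t$, $\prt_i=\prt_{x_i}$, and $\prt^\alpha=\prt_0^{\alpha_0}\cdots\prt_d^{\alpha_d}$. Put $W_0=I$, and for $1\le|\alpha|\le m$ put
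\[
W_\alpha=\begin{cases}W_{\alpha_0,|\alpha|}(D),&\alpha_0<k,\\ \rho_{|\alpha|}^{-1},&\alpha_0\ge k.\end{cases}
\]
The energy is
\[
E^2=\sum_{|\alpha|\le m}\ip{A_0(\eps u)W_\alpha\prt^\alpha u}{W_\alpha\prt^\alpha u}.
\]
For $1\le|\alpha|\le m$ we have
\begin{equation}\label{eq:equiv}
|\prt^\alpha u|_{\alpha_0,|\alpha|}\le CE,\qquad \|W_\alpha f\|_0\le C|f|_{\alpha_0,|\alpha|}.
\end{equation}
This is immediate when $\alpha_0<k$. When $\alpha_0\ge k$, the first inequality holds because $E$ contains all the terms of $[\prt^\alpha u]_{|\alpha|}$, and the second because $\kappa^{\alpha_0}\le\rho_{|\alpha|}$. From \eqref{eq:emb} and $s_0\le\sigma$ we deduce
\begin{equation}\label{eq:lip}
\|u\|_\sigma+|u|_{0,1}+\|u\|_{L^\infty}+\sum_{i=0}^d\|\prt_iu\|_{L^\infty}\le CE .
\end{equation}

Define
\[
B_0(u)=\eps^{-1}\big(A_0(\eps u)-A_0(0)\big),\qquad B_i(u)=T_*\big(A_i(u)-A_i(0)\big)\quad(1\le i\le d).
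\]
These functions are uniformly bounded in $C^m$ on bounded sets. The operator
\[
\mathcal P=T_*\Big(A_0(\eps u)\prt_t+\sum_{i=1}^dA_i(u)\prt_i+\cK\Big)
\]
differs from $\sum_{i=0}^dB_i(u)\prt_i$ by an operator with constant coefficients. Therefore
\begin{equation}\label{eq:diff}
\begin{gathered}
\mathcal PW_\alpha\prt^\alpha u=W_\alpha R_\alpha-\sum_{i=0}^d[W_\alpha,B_i(u)]\,\prt_i\prt^\alpha u,\\
R_\alpha=T_*\prt^\alpha F-\sum_{i=0}^d[\prt^\alpha,B_i(u)]\,\prt_iu .
\end{gathered}
\end{equation}
We claim that $\|\mathcal PW_\alpha\prt^\alpha u\|_0\le C(E)$, where $C(\cdot)$ denotes a nondecreasing function independent of the parameters. This is clear for $\alpha=0$. Let $n=|\alpha|\ge1$ and $j=\alpha_0$.

The commutator $[\prt^\alpha,B_i(u)]\prt_iu$ is a sum of terms
\[
B_i^{(L)}(u)\,\prt^{\beta_0}u\cdots\prt^{\beta_L}u,\qquad 1\le L\le n,\quad 1\le|\beta_l|\le n,\quad \sum_{l=0}^L|\beta_l|=n+1,
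\]
each containing at least $j$ time derivatives. By \eqref{eq:prod}, \eqref{eq:mono} and \eqref{eq:equiv}, the product of the derivatives of $u$ is bounded by $C(E)$ in $|\cdot|_{j,n+1-L}$, and hence in $|\cdot|_{j,n}$. The coefficient is of class $C^{m-n}$, so \eqref{eq:mult} applies to it.

Next, $\|\prt^\alpha G\|_{m-n}\le C(\del/h)^j\le C\kappa^j$. The terms of $\prt^\alpha(Hu)$ are estimated like those of the commutator. An undifferentiated factor $u$ is measured in $|\cdot|_{0,1}$. A derivative $\prt_0$ falling on the explicit variable $t$ supplies a factor $\del/h\le\kappa$, which by \eqref{eq:mono} raises the first index by one. Thus $|R_\alpha|_{j,n}\le C(E)$, and \eqref{eq:equiv} gives $\|W_\alpha R_\alpha\|_0\le C(E)$.

The commutators with $W_\alpha$ in \eqref{eq:diff} vanish if $j\ge k$. If $j<k$ we apply \eqref{eq:comm}. Since $|\nabla B_i(u)|_{0,1}\le C(E)$ by \eqref{eq:mult}, we need only check that
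\[
|\jp D^{-1}\prt_i\prt^\alpha u|_{j,n}\le CE .
\]
If $\prt_i\prt^\alpha$ contains a spatial derivative, $\jp D^{-1}$ absorbs it. What is left has order $n$ and at least $j$ time derivatives, so \eqref{eq:equiv} applies. Otherwise $\prt_i\prt^\alpha=\prt_0^{j+1}$ and $n=j<k$, and we use \eqref{eq:shift}. This proves the claim.

Since $\cK$ is antisymmetric, $f=W_\alpha\prt^\alpha u$ satisfies
\[
T_*\frac d{dt}\ip{A_0(\eps u)f}f=\sum_{i=0}^d\ip{(\prt_iB_i(u))f}f+2\ip{\mathcal Pf}f .
\]
As usual, this identity is justified by spatial Friedrichs mollifiers, which commute with $\cK$. The claim and \eqref{eq:lip} now give
\[
T_*\frac d{dt}E^2\le C(E),\qquad T_*\|\eps u_t\|_{L^\infty}=\|\prt_0u\|_{L^\infty}\le CE .
\]
At time zero, \eqref{eq:init} gives $\|\prt^\alpha u\|_{m-n}\le C\kappa^j$ for $j<k$, and $\|\prt^\alpha u\|_0\le Cah^{-j}\le C\rho_n$ for $j\ge k$. Hence $E(0)\le M$ for a uniform constant $M$. As long as $E\le M+1$ and $\eps|u|\le b_0$, it follows that
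\[
E(t)^2\le M^2+Ct/T_*,\qquad \eps\|u(t)\|_{L^\infty}\le b_0/2+Ct/T_* .
\]
For small $c$, both conditions therefore persist on $[0,cT_*]$.

The first bound in \eqref{eq:bounds} is contained in \eqref{eq:lip}. For $n\le k$, \eqref{eq:equiv} gives $\|\prt^\alpha u\|_0\le C(\kappa^j+\kappa^k)\le C\kappa^j$, which is the second. Finally $\|\nabla u\|_{s_0}\le C(1+\rho_m)$. This yields \eqref{eq:top} and allows the solution to be continued to time $cT_*$.
\end{proof}

\begin{remark}\label{rem:end}
\begin{enumerate}
\item If $a\le C\mu^m$, then $T_*$ is bounded below and \eqref{eq:top} is a uniform $H^m$ bound. For $k=\Omega=1$ that condition is exactly \eqref{eq:old}, so the uniform $H^m$ bound of \cite[Theorem 3.6]{CJS18} is recovered.
\item Let $d$ be even, $k=\sigma$ and $\Omega=1$. The strict inequality $k<\sigma$ was used only in \eqref{eq:split}, which now acquires the factor $(1+|\log h|)^{1/2}$. That factor is absorbed by taking $h=\max\{\mu,\del(1+|\log\del|)^{1/(d+2)}\}$ and $T_*=\mu/h$. The same proof then gives existence for a time
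\[
c\min\big\{1,\ \eps^{-1}(1+|\log\del|)^{-1/(d+2)}\big\}.
\]
We do not know whether the logarithm is needed in this one case.
\end{enumerate}
\end{remark}

\section{Convergence}

\subsection{The limit operators}
Consider a sequence of parameters for which
\begin{equation}\label{eq:seq}
\mu\to0,\qquad\text{and}\qquad \mu^p/\del\ \text{ has a limit in }[0,\infty]\text{ for every integer }p\ge0 .
\end{equation}
This covers every power law $\del=C\eps^\gamma$ with $\gamma>1$, as well as the regimes of \cite{CJS18}. Any sequence with $\mu\to0$ has a subsequence satisfying \eqref{eq:seq}. All limits below are taken along the given sequence.

By the perturbation theorem for Hermitian matrices \cite[\S II.6.1]{Kat82}, for each $\xi$ we can write
\[
\hat\cL(\xi)+\mu\hat\cM(\xi)=i\sum_l\omega_l(\mu)\Pi_l(\mu).
\]
Here the $\omega_l$ are real, the $\Pi_l$ are orthogonal projections with sum $I$, and both are analytic for real $\mu$ near zero. Each $\omega_l$ either vanishes identically or is asymptotic to a nonzero multiple of some $\mu^p$. By \eqref{eq:seq}, $\omega_l(\mu)/\del$ therefore has a limit $\tau_l\in[-\infty,\infty]$.

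\begin{definition}
Let $\PP$ and $T_{\lim}$ be the Fourier multipliers with symbols
\[
\hat\PP(\xi)=\sum_{|\tau_l|<\infty}\Pi_l(0),\qquad \hat T_{\lim}(\xi)=i\sum_{|\tau_l|<\infty}\tau_l\Pi_l(0).
\]
Let $\QQ_R$ be the projection onto the frequencies at which $|\hat T_{\lim}(\xi)|\le R$.
\end{definition}

In the regimes of \cite{CJS18} these are the operators introduced there. The operator $T_{\lim}$ may be unbounded. The symbols of the contractions $\cR=(I+\cK)^{-1}$ converge pointwise to that of $(I+T_{\lim})^{-1}\PP$. This shows that the symbols just defined are measurable and, by dominated convergence, that
\begin{equation}\label{eq:res}
\cR\to(I+T_{\lim})^{-1}\PP,\qquad \cR^*\to(I-T_{\lim})^{-1}\PP\qquad\text{strongly on }L^2 .
\end{equation}

Write $A=A_0(0)$ and $\cN(U)=\sum_{j=1}^dA_j(U)U_{x_j}-F(t,x,U)$. The limit problem of \cite{CJS18} is
\begin{equation}\label{eq:limit}
\PP\big[AU_t+\cN(U)+T_{\lim}U\big]=0,\qquad U=\PP U,\qquad U(0)=U_0 .
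\end{equation}
By a solution we mean a function $U\in C([0,T];L^2)\cap L^\infty(0,T;H^m)$ that satisfies the last two conditions and such that, for every $R$, $\QQ_RU\in C^1([0,T];L^2)$ and the first equation holds after $\QQ_R$ is applied.

\subsection{Theorem and proof}

\begin{theorem}\label{thm:conv}
Let the hypotheses of Theorem~\ref{thm:exist} hold, with fixed $k$ and $M_0$, along a sequence satisfying \eqref{eq:seq} and $a\le C\mu^\sigma$. Suppose that $u_0\to U_0$ in $L^2$ and that $\PP U_0=U_0$; the latter condition is automatic if $\Omega$ is bounded. Then there is $T>0$ such that \eqref{eq:limit} has a unique solution $U$ on $[0,T]$, and
\[
u\to U\quad\text{in }C([0,T];H^r)\quad\text{for every }r<\sigma .
\]
If $a\le C\mu^m$, the convergence holds for every $r<m$.
\end{theorem}

For $k=\Omega=1$, the condition $a\le C\mu^\sigma$ is \eqref{eq:new}.

\begin{proof}
Since $T_*$ is bounded below, the solutions exist and satisfy \eqref{eq:bounds} on a fixed interval $[0,T]$. They obey
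\begin{equation}\label{eq:frozen}
Au_t+\cN(u)+\cK u=\big(A-A_0(\eps u)\big)u_t=o(1)\quad\text{in }C([0,T];L^2),
\end{equation}
because $\eps\Omega=a^{1/k}/\mu\le C\mu^{\sigma/k-1}\to0$.

If $\PP\varphi=0$, then $\cR^*\varphi\to0$ by \eqref{eq:res}. When $\Omega$ is bounded, so is $\|\cK u_0\|_0$, and hence $\ip{u_0}\varphi=\ip{(I+\cK)u_0}{\cR^*\varphi}\to0$. This proves that $\PP U_0=U_0$ in that case. In general, let $\varphi\in C_c^1((0,T);L^2)$ satisfy $\PP\varphi=0$. By \eqref{eq:frozen},
\[
\int_0^T\ip u\varphi\,dt=\int_0^T\big(\ip{u-\cN(u)}{\cR^*\varphi}+\ip{Au}{\cR^*\varphi_t}\big)\,dt+o(1)\to0 .
\]
Thus
\begin{equation}\label{eq:weak}
(I-\PP)u\rightharpoonup0\quad\text{in }L^2(0,T;L^2).
\end{equation}

A solution of \eqref{eq:limit} is obtained by the usual Friedrichs scheme. On $\PP L^2$ the multiplier $\tilde A=\PP A\PP$ is boundedly invertible, and $-\tilde A^{-1}T_{\lim}$ generates a group of multipliers that is unitary for $\ip{A\,\cdot}{\cdot}$. Truncate $\cN$ and $U_0\in H^m$ to the frequencies $|\xi|\le n$, and solve by Duhamel's formula. Both $\PP$ and $T_{\lim}$ drop out of the energy identities. After $T$ is decreased if necessary, the approximations are therefore bounded in $H^m$ and Cauchy in $C([0,T];L^2)$, as for a symmetric hyperbolic system. Their limit is a solution.

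Now let $U$ be any solution. Fix $R$ and put
\[
V=\QQ_RU,\qquad g=AV_t+T_{\lim}V+\QQ_R\cN(U).
\]
Then $g\in C([0,T];L^2)$ and $\PP g=0$. As in the Trotter--Kato theorem, we compare $u$ with $\tilde V=\cR(I+T_{\lim})V$. By \eqref{eq:res}, $\tilde V\to V$ in $C^1([0,T];L^2)$, and
\[
\cK\tilde V=(I+T_{\lim})V-\tilde V\to T_{\lim}V\quad\text{in }C([0,T];L^2).
\]
Hence $e=u-\tilde V=(u-U)+(I-\QQ_R)U+o(1)$ satisfies
\[
Ae_t+\cK e=-\big(\cN(u)-\cN(U)\big)-(I-\QQ_R)\cN(U)-g+o(1).
\]
Take the inner product with $e$ and integrate in time. The term containing $\cK$ vanishes. Since $\ip gV=0$, \eqref{eq:weak} shows that $\int_0^t\ip ge\to0$, and this is uniform in $t$ by equicontinuity. Since $u$ and $U$ are uniformly Lipschitz in $x$, integration by parts gives
\[
|\ip{\cN(u)-\cN(U)}{u-U}|\le C\|u-U\|_0^2 .
\]
We arrive at
\[
\|(u-U)(t)\|_0^2\le C\int_0^t\|u-U\|_0^2\,dt'+C\eta_R+o(1),
\]
where $C$ is independent of $R$ and
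\[
\eta_R=\sup_{[0,T]}\big(\|(I-\QQ_R)U\|_0+\|(I-\QQ_R)\cN(U)\|_0\big).
\]
Both $U$ and $\cN(U)$ are continuous with values in $L^2$, so $\eta_R\to0$ as $R\to\infty$. Apply Gronwall's inequality, pass to the limit in the parameters, and then let $R\to\infty$. This shows that $u\to U$ in $C([0,T];L^2)$. Since $U$ was an arbitrary solution, it also proves uniqueness. Interpolation with \eqref{eq:bounds} or \eqref{eq:top} gives the stated convergence.
\end{proof}

\end{document}
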